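\documentclass[10pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz-cd,hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\DPic}{\operatorname{DPic}}
\newcommand{\StPic}{\operatorname{StPic}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\stK}{\underline{\mathcal{K}}}
\newcommand{\stS}{\underline{\mathcal{S}}}

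\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The classification of splendid lifts of a derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a block of a finite group over an algebraically closed field of characteristic $p$, and let $\calF$ be its fusion system. We classify the splendid Rickard complexes which induce a given derived equivalence with $B$: if there are any, they form a torsor under the group of $\calF$-stable Borel-Smith functions vanishing at the trivial subgroup. The same group classifies the splendid lifts of a stable equivalence. Hence the stable equivalence induced by a splendid complex determines all of its local derived equivalences up to shift. The main tool is a localization theorem of Smith type, which fails for general complexes of $p$-permutation modules but holds for Rickard complexes. As consequences, we determine all splendid Rickard autoequivalences of a $p$-group, show that the group of splendid Rickard autoequivalences of any block is virtually the product of a lattice and a group of derived equivalences, and prove a descent theorem for principal blocks.
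\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $k$ an algebraically closed field of characteristic $p$, and $B$ a block of $kG$. Rickard \cite{Ri96} introduced splendid complexes to explain the local structure in Brou\'e's abelian defect group conjecture. Such a complex induces a derived equivalence, and its Brauer constructions induce further derived equivalences between blocks of centralizers of $p$-subgroups. The Brauer construction does not factor through the derived category. A splendid complex therefore carries more information than its derived equivalence, and one would like to know how much more.

Endotrivial complexes, the invertible objects of the homotopy category of $p$-permutation modules, give a lower bound. Miller observed in \cite{M24} that they induce splendid Rickard autoequivalences, and classified them by Borel-Smith functions in \cite{M25}. All of these autoequivalences are shifts of Morita equivalences in the derived category. Our main result says that, for every block, Borel-Smith functions are the only information which the derived category forgets. We write $\calS(B)$ for the group of splendid Rickard autoequivalences of $B$, and $\DPic(B)$ for its derived Picard group.

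\begin{theorem*}[Theorem \ref{thm:main}]
Let $B$ be a block with fusion system $\calF$. There is an exact sequence of groups
\[1 \to CF_b(\calF) \xrightarrow{f \mapsto E_f} \calS(B) \to \DPic(B)/\langle B[1]\rangle.\]
Here $CF_b(\calF)$ is the group of $\calF$-stable Borel-Smith functions (see Definition \ref{def:bs}), which is free abelian of rank the number of $\calF$-classes of cyclic subgroups. The complex $E_f$ is characterized by its h-marks (see Theorem \ref{thm:pure}).
\end{theorem*}

The construction of $E_f$ is a case of Linckelmann's construction of splendid complexes from fusion-stable endosplit resolutions \cite{L15}, which builds on \cite{Ri96}; see \cite{Hu26} for recent progress. The new content is exactness in the middle. It holds even if we remember only the stable equivalence.

\begin{theorem*}[Corollary \ref{cor:torsor}]
Let $X$ and $Y$ be splendid Rickard complexes between blocks $A$ and $B$, and let $\calF$ be the fusion system of $A$.
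\begin{enumerate}
\item If $X$ and $Y$ are isomorphic in the derived category of bimodules, then $X \simeq E_f\otimes_A Y$ for a unique $f \in CF_b(\calF)$, and $f(1) = 0$.
\item If $X$ and $Y$ are isomorphic in the stable category of bimodules, then at all nontrivial Brauer pairs they induce the same local derived equivalences up to shift. The shifts are the values of a Borel-Smith function.
\end{enumerate}
\end{theorem*}

Rouquier's approach to Brou\'e's conjecture \cite{Ro01} glues local derived equivalences to a stable equivalence. Part (b) goes in the opposite direction: up to shift, the local equivalences can be recovered from the result of the gluing. The structure of the local equivalences of a single splendid complex was studied by Puig \cite{Pu99}, Boltje and Perepelitsky \cite{BP20}, and Breland and Miller \cite{BM23}.

The proof uses Tate cohomology in the manner of Swan's approach to Smith theory \cite{Sw60}. For a finite simplicial complex with an action of a group of order $p$, Tate cohomology recovers the total homology of the fixed points. For a complex of $p$-permutation modules and its Brauer construction this is false. We show that the obstructions are self-extensions of the Brauer construction. For a Rickard complex they vanish, because the Brauer construction is a tilting complex.

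We give three applications. The first concerns $p$-groups. In \cite{M25} it is shown that each $p$-permutation autoequivalence of a $p$-group lifts to a splendid one, and we now obtain all the lifts.

\begin{theorem*}[Theorem \ref{thm:pgroups}]
If $P$ is a $p$-group, then $\calS(kP) \cong CF_b(P)\rtimes \Out(P)$.
\end{theorem*}

For a general block, the main exact sequence splits after passing to a subgroup of finite index.

\begin{theorem*}[Theorem \ref{thm:split}]
$\calS(B)$ has a subgroup of finite index of the form $CF_b(\calF)\times \Gamma$, where $\Gamma$ embeds in $\DPic(B)/\langle B[1]\rangle$.
\end{theorem*}

Finally, Kessar and Linckelmann \cite{KL18} ask for splendid equivalences over small fields. For principal blocks, this can be checked in the derived category.

\begin{theorem*}[Theorem \ref{thm:descent}]
A splendid Rickard complex between principal blocks over $\overline{\F}_p$ is defined over $\F_q$ up to homotopy if and only if its class in the derived category is defined over $\F_q$.
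\end{theorem*}

These results settle the uniqueness half of the classification of splendid equivalences. We do not settle the existence half. Except for $p$-groups, we do not determine which derived equivalences are splendid, and we prove no new case of Brou\'e's conjecture.

\textbf{Notation and conventions:} Modules are finitely generated, and complexes are bounded unless stated otherwise. We use homological grading, so a module $M[n]$ lies in degree $n$. The symbol $\simeq$ denotes homotopy equivalence, and $X^*$ is the $k$-dual of $X$. We identify $(kG,kH)$-bimodules with $k[G\times H]$-modules. If $Q \leq H$ is a $p$-subgroup and $\varphi: Q \to G$ is an injective homomorphism, then $\Delta\varphi = \{(\varphi(x),x)\mid x \in Q\}$ is a \textit{twisted diagonal} subgroup of $G \times H$. We write $\Delta Q$ when $\varphi$ is an inclusion. The Brauer construction at a $p$-subgroup $S$ is denoted $-(S)$, and the Brauer homomorphism is $\br_S$. Our reference for block theory is \cite{L18}.

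\section{Splendid complexes and their local complexes}

In this section, $A$ and $B$ are blocks of $kG$ and $kH$. We fix definitions and collect the known facts which we need.

\begin{definition}
A bimodule is \textit{splendid} if it is a $p$-permutation module whose indecomposable summands have twisted diagonal vertices. Equivalently, it is a direct summand of $kU$ for a finite biset $U$ which is free on each side.

Let $\calK = \calK(A,B)$ be the homotopy category of complexes of splendid $(A,B)$-bimodules, and let $\calD = \calD(A,B)$ be the derived category of all $(A,B)$-bimodules. Both contain the homotopy category $\calP$ of complexes of projective bimodules as a thick subcategory. We put $\stK = \calK/\calP$. The quotient $\calD/\calP$ is the stable category of bimodules \cite{Ri89}.

An object $X \in \calK$ is a \textit{splendid Rickard complex} if $X\otimes_B X^* \cong A$ and $X^*\otimes_A X \cong B$ in $\calK$. It is a \textit{splendid stable complex} if these isomorphisms hold in $\stK$. For $A = B$, the isomorphism classes in $\calK$ of complexes of the first kind form a group $\calS(B)$. The isomorphism classes in $\stK$ of those of the second kind form a group $\stS(B)$. These map to the group $\DPic(B)$ of two-sided tilting complexes and to the group $\StPic(B)$ of stable autoequivalences of Morita type, respectively.
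\end{definition}

\begin{prop}[Omnibus properties]\label{prop:omnibus}
\hfill
\begin{enumerate}
\item On $p$-permutation $kG$-modules, $-(S)$ commutes with $\otimes_k$ and duals. There are natural isomorphisms $M(S)(S'/S) \cong M(S')$ for $S \trianglelefteq S'$, and $(\varepsilon M)(S) \cong \br_S(\varepsilon)M(S)$ for an idempotent $\varepsilon\in (kG)^S$.
\item Let $X$ be a complex of $p$-permutation modules. If every $X(S)$ has homology only in degree $0$, then $X \simeq H_0(X)$.
\item If $M$ is a splendid bimodule, then $M(S) = 0$ unless $S$ is twisted diagonal. Each $M(\Delta\varphi)$ is a splendid $(kC_G(\varphi Q),kC_H(Q))$-bimodule, so is projective on each side.
\item Let $M$ and $N$ be splendid $(kG,kH)$- and $(kH,kK)$-bimodules. Let $\theta: Q \to G$ be injective, with $Q \leq K$ a $p$-subgroup. There is a natural isomorphism of $(kC_G(\theta Q), kC_K(Q))$-bimodules
\[(M\otimes_{kH}N)(\Delta\theta) \cong \bigoplus_{\psi} M(\Delta(\theta\psi\inv))\otimes_{kC_H(\psi Q)} N(\Delta \psi),\]
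where $\psi$ runs over the $H$-conjugacy classes of injective homomorphisms $Q \to H$.
\end{enumerate}
\end{prop}
\begin{proof}
For (a) and (c), see \cite[Section 3]{BM23}. For (d), see \cite[Section 3]{BD12}. In (b), suppose that the top degree $n$ of $X$ is positive. The differential $d_n$ is injective on all Brauer constructions, so is split injective by \cite[Proposition 5.8.11]{L18}. We may therefore remove a contractible summand and lower $n$. Negative degrees are treated by duality.
\end{proof}

\begin{definition}
A \textit{triple} $(\varphi;e',e)$ consists of a $B$-Brauer pair $(Q,e)$, an $A$-Brauer pair $(Q',e')$, and an isomorphism $\varphi: Q \to Q'$. It is \textit{nontrivial} if $Q \neq 1$. The \textit{local complex} of $X\in \calK(A,B)$ at this triple is
\[X(\varphi;e',e) := e'X(\Delta\varphi)e.\]
A local complex $T$ is \textit{rigid} if $\Hom_{D^b(kC_G(Q'))}(T,T[j]) = 0$ for all $j \neq 0$, where only the left action is used.
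\end{definition}

The complex $X(\Delta \varphi)$ is the direct sum of its local complexes. Local complexes at nontrivial triples vanish on $\calP$, so they depend only on the image of $X$ in $\stK$. Inserting block idempotents in Proposition \ref{prop:omnibus}(d) gives
\begin{equation}\label{eq:tensor}
(X\otimes_B Y)(\theta;e'',e) \cong \bigoplus_{(\psi,e')} X(\theta\psi\inv;e'',e')\otimes_{kC_H(\psi Q)} Y(\psi;e',e).
\end{equation}
The sum is over the $H$-classes of pairs $(\psi,e')$ for which $(\psi Q,e')$ is a $B$-Brauer pair.

The next lemma is well known (see \cite{Ri96, Pu99, BM23}). We include the proof since we also need it for stable complexes.

\begin{lemma}\label{lem:local}
Let $X \in \calK(A,B)$ be a splendid stable complex, and let $(Q,e)$ be a $B$-Brauer pair with $Q \neq 1$. There is exactly one $G$-class of pairs $(\varphi,e')$ for which $X(\varphi;e',e)$ is not contractible. That local complex is a splendid Rickard complex between $kC_G(\varphi Q)e'$ and $kC_H(Q)e$. In particular, $X$ has rigid local complexes at all nontrivial triples. If $X$ is a splendid Rickard complex, the same holds for $Q = 1$.
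\end{lemma}
\begin{proof}
Apply \eqref{eq:tensor} to $X^*\otimes_A X \cong B$. We obtain
\[kC_H(Q)e \simeq \bigoplus_T T^*\otimes_{kC_G(\varphi Q)}T \cong \bigoplus_T \End_{kC_G(\varphi Q)}(T),\]
where $T$ runs over the complexes $X(\varphi;e',e)$. The left side is an indecomposable bimodule. Hence one summand is homotopy equivalent to it and the others are contractible. If $\End_{kC_G(\varphi Q)}(T)$ is contractible, then so are its $C_H(Q)$-fixed points, and therefore so is $T$. The same argument for $X^*$ gives the other homotopy equivalence required of the remaining $T$.
\end{proof}

\section{Smith theory for rigid complexes}

Let $N$ be a finite group with a central subgroup $S = \langle s\rangle$ of order $p$. Put $\nu = (s-1)^{p-1} = 1+s+\dots+s^{p-1}$.

\begin{definition}
For a $kN$-module $M$, let $\calT(M)$ be the unbounded complex with $M$ in every degree, whose differentials are alternately $s-1$ and $\nu$. For a bounded complex $Y$, let $\calT(Y)$ be the total complex of the resulting double complex, and put $\hat H_m(Y) = H_m(\calT(Y))$. This is the Tate hyperhomology of $S$. It is a $kN$-module, and it depends only on the class of $Y$ in $D^b(kN)$.
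\end{definition}

\begin{remark}
The acyclic complex $Y = (k \to kS \xrightarrow{s-1} kS \to k)$ has $\hat H_m(Y) = 0$, while $Y(S) = k[3]\oplus k[0]$. So the localization theorem of Smith theory fails for complexes of permutation modules. It is restored by the hypothesis in part (b) below.
\end{remark}

\begin{lemma}\label{lem:smith}
Let $Y$ be a complex of $p$-permutation $kN$-modules, let $T = Y(S)$, and let $m \in \Z$.
\begin{enumerate}
\item If $T$ has homology only in degree $n$, then $\hat H_m(Y) \cong H_n(T)$ as $kN$-modules.
\item Let $L \leq N$. If $\Hom_{D^b(kL)}(T,T[j]) = 0$ for all $j \geq 2$, then $\hat H_m(Y) \cong \bigoplus_i H_i(T)$ as $kL$-modules.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be a $p$-permutation $kN$-module. Both $s-1$ and $\nu$ vanish on $M^S$, and $\nu M \subseteq (s-1)M$. Hence for every $a \in \Z$ there is a natural $kN$-homomorphism
\[M(S) = M^S/\nu M \to H_a(\calT(M)).\]
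It is bijective, as one checks on the $kS$-modules $k$ and $kS$.

Let $\tau_a\calT(M)$ be the subcomplex of $\calT(M)$ consisting of everything in degrees above $a$, the cycles in degree $a$, and zero in lower degrees. Apply $\tau_a\calT$ to each term of $Y$ and totalize. This gives subcomplexes
\[\cdots \subseteq F_{a+1}\subseteq F_a \subseteq \cdots \subseteq \calT(Y).\]
Since $Y$ is bounded, the previous paragraph gives $F_a/F_{a+1} \cong T[a]$ in $D^b(kN)$. If $Y$ lies in degrees $[-l,l]$, then $F_a$ vanishes in degrees below $a-l$ and agrees with $\calT(Y)$ in degrees above $a+l$. Thus
\[\hat H_m(Y) \cong H_m(F_a/F_b) \quad \text{for } a \ll m \ll b.\]

In (a), the quotients $F_c/F_{c+1}$ have their homology in the distinct degrees $n+c$. The connecting maps are
\[H_n(T)=H_{n+c}(F_c/F_{c+1})\to H_{n+c-1}(F_{c+1}/F_b),\]
and their targets are zero. So (a) follows from the long exact sequences.

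For (b), we show that $F_a/F_b \cong \bigoplus_{a\leq c<b}T[c]$ in $D^b(kL)$, by descending induction on $a$. The last map of the triangle
\[F_{a+1}/F_b \to F_a/F_b \to T[a] \to (F_{a+1}/F_b)[1]\]
has components in the groups $\Hom_{D^b(kL)}(T,T[c+1-a])$ with $c > a$. These groups vanish, so the triangle splits. Taking $H_m$ proves (b).
\end{proof}

We apply this lemma to a block $B$ of $kG$ and to complexes in $\calK(B,B)$.

\begin{definition}
A triple $(\varphi;e',e)$ for $(B,B)$ is \textit{inner} if there is $g \in G$ such that $\varphi$ is conjugation by $g$ and $e' = {}^ge$. In this case $B(\varphi;e',e) = g\,kC_G(Q)e$. For all other triples, $B(\varphi;e',e) = 0$.

A complex $X \in \calK(B,B)$ is \textit{pure} if, for every triple, $X(\varphi;e',e)$ is isomorphic to a shift of $B(\varphi;e',e)$ in the derived category of bimodules. The shift may depend on the triple.
\end{definition}

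\begin{theorem}\label{thm:rigid}
Let $X \in \calK(B,B)$ satisfy $X \cong B$ in $\calD$. If the local complexes of $X$ at all nontrivial triples are rigid, then $X$ is pure.
\end{theorem}
\begin{proof}
Fix a triple $(\varphi;e',e)$, with $\varphi: Q \to Q'$, and put $D = \Delta\varphi$. Choose normal subgroups
\[1 = Q_0 < Q_1 < \dots < Q_t = Q\]
of $Q$ with successive indices $p$. Put $Q'_j = \varphi(Q_j)$ and $D_j = \Delta(\varphi|_{Q_j})$. Let $(Q_j,e_j) \leq (Q,e)$ and $(Q'_j,e'_j)\leq (Q',e')$ be the Brauer subpairs. Then $e_j$ is $Q$-stable and $e'_j$ is $Q'$-stable. Define
\[N_j = \big(C_G(Q'_j)\times C_G(Q_j)\big)D,\qquad X_j = e'_jX(D_j)e_j,\qquad B_j = e'_jB(D_j)e_j.\]
Both $X_j$ and $B_j$ carry an action of $N_j/D_j$. We prove by induction on $j$ that
\begin{equation}\label{eq:induction}
X_j \cong B_j[n_j] \text{ in } D^b(k[N_j/D_j]) \text{ for some } n_j \in \Z.
\end{equation}
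The case $j = 0$ is the hypothesis, and the case $j = t$ proves the theorem.

Assume \eqref{eq:induction} for some $j<t$, and restrict it to $N = N_{j+1}/D_j$. The subgroup $S = D_{j+1}/D_j$ has order $p$. It is central in $N$, because $Q_{j+1}/Q_j$ is central in $Q/Q_j$. Multiplication by $e'_{j+1}$ on the left and by $e_{j+1}$ on the right is the action of a central idempotent $\varepsilon$ of $kN$. Put $Y = \varepsilon X_j$.

We have $\br_{Q_{j+1}}(e_j)e_{j+1} = e_{j+1}$, and likewise for $e'_j$. So Proposition \ref{prop:omnibus}(a) gives $Y(S) \cong X_{j+1}$ and $(\varepsilon B_j)(S) \cong B_{j+1}$. By \eqref{eq:induction}, and by Lemma \ref{lem:smith}(a) applied to the module $\varepsilon B_j$, we obtain
\begin{equation}\label{eq:tate}
\hat H_m(Y) \cong B_{j+1}\quad\text{as $kN$-modules, for all } m.
\end{equation}

Let $L = C_G(Q'_{j+1})\times 1$, which embeds in $N$. The local complex $X_{j+1}$ is rigid, so Lemma \ref{lem:smith}(b) and \eqref{eq:tate} give
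\[\bigoplus_i H_i(X_{j+1}) \cong B_{j+1} \quad\text{as $kL$-modules.}\]
If $B_{j+1} = 0$, then $X_{j+1}$ is acyclic and we are done.

Otherwise $B_{j+1}$ is isomorphic, as a left module, to the block algebra $\Lambda = kC_G(Q'_{j+1})e'_{j+1}$. Then the modules $H_i = H_i(X_{j+1})$ are projective over $kL$, so $X_{j+1} \cong \bigoplus_i H_i[i]$ in $D^b(kL)$. Rigidity now gives $\Hom_{kL}(H_i,H_{i'}) = 0$ for $i \neq i'$. Therefore the projections of $\Lambda\cong\bigoplus_i H_i$ onto its summands are central idempotents of $\End_\Lambda(\Lambda)$. Since $\Lambda$ is a block, exactly one $H_n$ is nonzero.

Finally, Lemma \ref{lem:smith}(a) and \eqref{eq:tate} give $H_n \cong B_{j+1}$ as $kN$-modules. This is \eqref{eq:induction} for $j+1$.
\end{proof}

\section{Pure complexes and their h-marks}

We now classify the pure complexes. Let $B$ be a block of $kG$ with maximal Brauer pair $(P,e_P)$ and fusion system $\calF$. For $Q\leq P$, let $(Q,e_Q)\leq (P,e_P)$ be the corresponding subpair. Let $CF(\calF)$ be the group of integer-valued functions on the subgroups of $P$ which are constant on $\calF$-classes. We identify these with the $G$-invariant functions on $B$-Brauer pairs, by $f(Q) = f(Q,e_Q)$.

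\begin{definition}\label{def:bs}
The group $CF_b(P)$ of \textit{Borel-Smith functions} consists of the conjugation-invariant integer-valued functions $f$ on the subgroups of $P$ which satisfy the following for all $U \trianglelefteq V \leq P$.
\begin{itemize}
\item If $V/U \cong (\Z/p)^2$, then $f(U) + pf(V) = \sum_{U<W<V}f(W)$.
\item If $V/U$ has odd order $p$, or is cyclic of order $4$, then $f(U) \equiv f(W) \pmod 2$, where $W/U\leq V/U$ has order $p$.
\item If $V/U$ is quaternion of order $8$, then $f(U) \equiv f(W) \pmod 4$, where $W/U\leq V/U$ has order $2$.
\end{itemize}
We put $CF_b(\calF) = CF_b(P)\cap CF(\calF)$, and $CF_b(\calF)_0 = \{f \in CF_b(\calF)\mid f(1) = 0\}$.
\end{definition}

\begin{remark}
Borel-Smith functions are the dimension functions of virtual real representations \cite[Section III.5]{tD87}. Hence $\Q\otimes CF_b(P)$ consists of the functions $f(Q) = |Q|\inv\sum_{x\in Q}\chi(x)$, where $\chi$ is a rational class function such that $\chi(x)$ depends only on $\langle x\rangle$. The values of $f$ on cyclic subgroups determine $\chi$, and $f$ is $\calF$-stable exactly when $\chi$ is. So the rank of $CF_b(\calF)$ is the number of $\calF$-classes of cyclic subgroups of $P$.
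\end{remark}

A complex $C$ of permutation $kP$-modules is \textit{endotrivial} if $C^*\otimes_k C \simeq k$. Then each $C(Q)$ has one-dimensional total homology, in a degree $h_C(Q)$. We use the following classification.

\begin{theorem}[{\cite[Section 4]{M25}}]\label{thm:miller}
The assignment $C \mapsto h_C$ is an isomorphism from the group of homotopy classes of endotrivial complexes of $kP$-modules onto $CF_b(P)$.
\end{theorem}

\begin{definition}
Let $X \in \calK(B,B)$ be pure. Its \textit{h-mark} $h_X(Q,e)$ at a Brauer pair $(Q,e)$ is the degree in which $X(\id;e,e)$ has nonzero homology. This defines $h_X \in CF(\calF)$.
\end{definition}

\begin{lemma}\label{lem:marks}
If $X$ and $Y$ are pure, then so are $X\otimes_B Y$ and $X^*$, with h-marks $h_X+h_Y$ and $-h_X$. Every pure complex is a splendid Rickard complex, and is determined up to homotopy by its h-marks.
\end{lemma}
\begin{proof}
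The statement on duals is clear. The terms of local complexes are projective on each side, so the tensor products in \eqref{eq:tensor} are derived tensor products. A summand there is acyclic unless both of its triples are inner. If $(\theta;e'',e)$ is not inner, there is no such summand. If it is inner, there is exactly one, indexed by the class of $(\id,e)$. This proves the statement on products.

A pure complex with zero h-marks is homotopy equivalent to $B$, by Proposition \ref{prop:omnibus}(b),(c). Apply this to $X\otimes_B X^*$ and $X^*\otimes_B X$, and to $X\otimes_B Y^*$ when $h_X = h_Y$.
\end{proof}

The following is a form of Rickard's method of lifting idempotents along endosplit resolutions \cite[Section 7]{Ri96}.

\begin{lemma}\label{lem:lift}
Let $W$ and $W'$ be complexes of permutation $kP$-modules. Suppose that for each $Q \leq P$, both $W(Q)$ and $W'(Q)$ have homology only in a common degree $f(Q)$. Then taking homology is a bijection
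\[\Hom_{K^b(kP)}(W,W') \to \Hom_{kP}(H_{f(1)}(W),H_{f(1)}(W')).\]
\end{lemma}
\begin{proof}
All Brauer constructions of $\Hom_k(W,W')$ have homology only in degree $0$. By Proposition \ref{prop:omnibus}(b), this complex is homotopy equivalent to $\Hom_k(H_{f(1)}(W),H_{f(1)}(W'))$. Now take $P$-fixed points.
\end{proof}

\begin{theorem}\label{thm:pure}
The pure complexes form a subgroup of $\calS(B)$, and $X \mapsto h_X$ is an isomorphism from this subgroup onto $CF_b(\calF)$. We write $E_f$ for the pure complex with h-marks $f$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:marks}, it remains to determine the image of $X\mapsto h_X$. Choose a source idempotent $i \in B^P$ with $\br_P(i)e_P \neq 0$. We use two standard facts \cite[Chapter 6]{L18}. First, $0 \neq \br_Q(i) \in kC_G(Q)e_Q$ for all $Q \leq P$. Second, $B$ is a direct summand of the bimodule $Bi\otimes_{kP}iB$.

Let $X$ be pure, with $h_X = f$. Regard $W = iXi$ as a complex of $kP$-modules through $\Delta P$. Then $W(Q) \cong \br_Q(i)X(\Delta Q)\br_Q(i)$ is a direct summand of $X(\id;e_Q,e_Q)$. So it has homology only in degree $f(Q)$. The homology of $W$ is the permutation module $iBi$, which has a trivial summand because $\br_P(i) \neq 0$.

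By Lemma \ref{lem:lift}, the projection onto this summand lifts to an idempotent endomorphism of $W$ in the homotopy category. It splits off a summand $C$ whose homology is $k$. Proposition \ref{prop:omnibus}(b) gives $C^*\otimes_k C \simeq k$. Thus $C$ is endotrivial with $h_C = f$, and $f \in CF_b(\calF)$ by Theorem \ref{thm:miller}.

Conversely, let $f \in CF_b(\calF)$. Constant functions are realized by shifts of $B$, so we may assume $f(1) = 0$. By Theorem \ref{thm:miller}, there is an endotrivial complex $C$ with $h_C = f$. Consider the exact functor
\[\Theta(V) = Bi\otimes_{kP}\Ind_{\Delta P}^{P\times P}(V)\otimes_{kP}iB.\]
It is left adjoint to the exact functor $Z \mapsto iZi$, where $P$ acts diagonally. The complex $\Theta(C)$ lies in $\calK(B,B)$, and its homology is $\Theta(k) = Bi\otimes_{kP}iB$ in degree $0$.

We claim that each local complex $\Theta(C)(\theta;e',e)$ has homology only in degree $f(Q,e)$, where $Q$ is the domain of $\theta$. Put $U = \Ind_{\Delta P}^{P\times P}C$. Then $U \cong kP\otimes_k C$, where $P\times P$ acts on $C$ through the second projection. By Proposition \ref{prop:omnibus}(d), the local complex is a direct sum of complexes
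\[e'(Bi)(\Delta(\theta\psi'^{-1}))\otimes_{kC_P(\psi' Q)}U(\Delta(\psi'\psi\inv))\otimes_{kC_P(\psi Q)}(iB)(\Delta\psi)e,\]
with $\psi,\psi': Q \to P$ injective. The middle factor is $kP(\Delta(\psi'\psi\inv))\otimes_k C(\psi Q)$, so it has homology only in degree $f(\psi Q)$. The outer factors are projective over the two centralizer algebras, so the tensor product also has homology only in that degree.

If the last factor is nonzero, then $\psi$ is conjugation by some $g \in G$ with $\br_{\psi Q}(i)\cdot{}^ge \neq 0$. Hence ${}^g(Q,e) = (\psi Q,e_{\psi Q})$, and $f(\psi Q) = f(Q,e)$. This proves the claim.

In particular, Lemma \ref{lem:lift} applies to $C$ and $i\Theta(C)i$. With the adjunction, it shows that taking $H_0$ is an isomorphism
\[\End_{\calK}(\Theta(C)) \cong \Hom_{K^b(kP)}(C,i\Theta(C)i) \cong \Hom_{kP}(k,i\Theta(k)i) \cong \End(\Theta(k)).\]
The projection of $\Theta(k)$ onto a summand $B$ therefore splits off a summand $E$ of $\Theta(C)$, with $E \cong B$ in $\calD$.

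Each local complex of $E$ is a bounded complex of projective left modules with homology in at most one degree. Over a self-injective algebra, such a complex is homotopy equivalent to a shift of a projective module. So it is rigid. Theorem \ref{thm:rigid} shows that $E$ is pure, and the claim shows that $h_E = f$.
\end{proof}

\section{The classification of splendid lifts}

We first note that a complex can be adjusted within its stable class. This device is familiar from the lifting of stable equivalences, as in \cite{Ro01}.

\begin{lemma}\label{lem:adjust}
Let $X \in \calK$ and $Z \in \calD$ be isomorphic in $\calD/\calP$. There is $X' \in \calK$ such that $X' \cong X$ in $\stK$ and $X' \cong Z$ in $\calD$.
\end{lemma}
\begin{proof}
Choose morphisms $X \leftarrow Y \to Z$ in $\calD$ with cones $U,V \in \calP$. Projective bimodules are injective, so morphisms in $\calD$ to or from objects of $\calP$ are represented by chain maps. We may thus take $Y$ to be the shifted cone of a chain map $X \to U$. Then $Y \in \calK$. The cone $X'$ of the resulting chain map $V[-1]\to Y$ has the required properties.
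\end{proof}

\begin{theorem}\label{thm:main}
Let $B$ be a block with fusion system $\calF$. The map $f \mapsto E_f$ gives exact sequences
\begin{align*}
1 &\to CF_b(\calF) \to \calS(B) \to \DPic(B)/\langle B[1]\rangle,\\
1 &\to CF_b(\calF)_0 \to \calS(B) \to \DPic(B),\\
1 &\to CF_b(\calF)_0 \to \stS(B) \to \StPic(B).
\end{align*}
\end{theorem}
\begin{proof}
The map $f \mapsto E_f$ is an injective homomorphism into $\calS(B)$ by Theorem \ref{thm:pure}, and $E_f \cong B[f(1)]$ in $\calD$. Suppose that $X \in \calS(B)$ is isomorphic to $B[n]$ in $\calD$. Its local complexes are rigid by Lemma \ref{lem:local}, so $X[-n]$ is pure by Theorem \ref{thm:rigid}. Hence $X \simeq E_f$ for some $f$ with $f(1) = n$. This gives the first two sequences.

The image of $E_f$ in $\stK$ determines $f(Q)$ for all $Q \neq 1$. So $CF_b(\calF)_0$ embeds in $\stS(B)$, and it maps trivially to $\StPic(B)$. Let $X \in \stS(B)$ be isomorphic to $B$ in $\calD/\calP$. By Lemma \ref{lem:adjust}, we may assume that $X \cong B$ in $\calD$. Lemma \ref{lem:local} and Theorem \ref{thm:rigid} again show that $X$ is pure, and $h_X(1) = 0$.
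\end{proof}

\begin{corollary}\label{cor:torsor}
Let $A$ and $B$ be blocks, let $\calF$ be the fusion system of $A$, and let $X,Y \in \calK(A,B)$.
\begin{enumerate}
\item Suppose that $Y$ is a splendid Rickard complex. Then $X$ is a splendid Rickard complex isomorphic to $Y$ in $\calD$ if and only if $X \simeq E_f\otimes_A Y$ for some $f \in CF_b(\calF)_0$.
\item Suppose that $Y$ is a splendid stable complex. Then $X$ is a splendid stable complex isomorphic to $Y$ in $\calD/\calP$ if and only if $X \cong E_f\otimes_A Y$ in $\stK$ for some $f \in CF_b(\calF)_0$.
\end{enumerate}
In both cases $f$ is unique. For every nontrivial triple, with $\varphi:Q\to Q'$, there is an isomorphism in the derived category of bimodules
\[X(\varphi;e',e) \cong Y(\varphi;e',e)[f(Q',e')].\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} to $X\otimes_B Y^*$. For the last statement, apply \eqref{eq:tensor} to $E_f\otimes_A Y$. Since $E_f$ is pure, every summand is acyclic except possibly the one indexed by $(\varphi,e')$. That summand is isomorphic to $Y(\varphi;e',e)[f(Q',e')]$.
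\end{proof}

It follows that splendid lifts in the derived and stable settings correspond exactly.

\begin{corollary}
The following square of groups is cartesian.
\[\begin{tikzcd}
\calS(B) \ar[r]\ar[d] & \DPic(B)\ar[d]\\
\stS(B) \ar[r] & \StPic(B)
\end{tikzcd}\]
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, the left vertical map identifies the kernels of the two rows. So the map from $\calS(B)$ to the fiber product is injective.

Let $X \in \stS(B)$ and $Z \in \DPic(B)$ have the same stable class. By Lemma \ref{lem:adjust}, we may assume that $X \cong Z$ in $\calD$. Then $X\otimes_B X^*$ and $X^*\otimes_B X$ are isomorphic to $B$ both in $\stK$ and in $\calD$. All their Brauer constructions thus have homology only in degree $0$. By Proposition \ref{prop:omnibus}(b), $X$ is a splendid Rickard complex.
\end{proof}

\section{The case of $p$-groups}

For a $p$-group, the image of $\calS(B)$ in the derived Picard group can also be determined.

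\begin{theorem}\label{thm:pgroups}
If $P$ is a $p$-group, then $\calS(kP) \cong CF_b(P)\rtimes\Out(P)$. That is, each splendid Rickard autoequivalence of $kP$ is the composite of a group automorphism and an equivalence $\Ind_{\Delta P}^{P\times P}C$ with $C$ endotrivial.
\end{theorem}
\begin{proof}
Let $X \in \calS(kP)$. By Lemma \ref{lem:local}, there is a unique outer automorphism $\varphi$ of $P$ for which $X(\Delta\varphi)$ is not contractible. By \eqref{eq:tensor}, this defines a homomorphism $\calS(kP)\to\Out(P)$. It is split by the bimodules obtained from $kP$ by twisting with group automorphisms. The complex $\Ind_{\Delta P}^{P\times P}C\cong kP\otimes_k C$ is pure with h-marks $h_C$. By Theorems \ref{thm:miller} and \ref{thm:main}, it suffices to show that each $X$ in the kernel is isomorphic to a shift of $kP$ in $\calD$.

Consider a nonzero minimal complex of free modules over a local algebra. If its extreme degrees differ by $j>0$, then a map between the extreme terms which is nonzero modulo the radical gives a nonzero element of $\Hom(T,T[j])$. So by Lemma \ref{lem:local}, every Brauer construction of $X$ has homology in at most one degree. The homology $M$ of $X$ is free as a left module, with endomorphism algebra isomorphic to $kP$. Hence $M$ is an indecomposable $k[P\times P]$-module of dimension $|P|$.

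Proposition \ref{prop:omnibus}(b) gives $\End_k(X)\simeq\End_k(M)$ over $P\times P$. Therefore $\End_k(M)$ is a permutation module with twisted diagonal stabilizers. Since $X(\Delta P)$ is not acyclic, we have $\End_k(M)(\Delta P)\neq 0$.

The module $M$ is a direct summand of $M\otimes_k\End_k(M)$, so it has a twisted diagonal vertex $D$. Then $\End_k(M)$ is $D$-projective, so $D$ contains a conjugate of $\Delta P$. As $|D|\leq |P|$, we may take $D = \Delta P$. Green's indecomposability theorem gives $M \cong \Ind_{\Delta P}^{P\times P}V$ for some module $V$. Comparing dimensions, $V = k$, and so $M \cong kP$.
\end{proof}

\section{Results for arbitrary blocks}

\subsection{Splitting up to finite index}

For a general block, the image of $\calS(B)$ in $\DPic(B)/\langle B[1]\rangle$ may be infinite and nonabelian; see the braid group actions on Brauer tree algebras in \cite{RZ03}. Nevertheless, h-marks can be defined on a subgroup of finite index by averaging over characters.

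\begin{theorem}\label{thm:split}
Let $B$ be a block of $kG$ with fusion system $\calF$. Then $\calS(B)$ has a subgroup of finite index of the form $CF_b(\calF)\times\Gamma$, where $\Gamma$ embeds in $\DPic(B)/\langle B[1]\rangle$.
\end{theorem}
\begin{proof}
Consider the finite set of $G$-classes of pairs $(\iota,e)$, where $\iota: Q \to G$ is an injective homomorphism defined on a subgroup of $P$, and $(\iota Q,e)$ is a $B$-Brauer pair. Let $X \in \calS(B)$ send $(\iota,e)$ to $(\varphi\iota,e')$, where $X(\varphi;e',e)$ is the noncontractible local complex of Lemma \ref{lem:local}. By \eqref{eq:tensor}, this is a group action. Its kernel $\calS^1$ has finite index and contains every $E_f$. For $Q \leq P$, the assignment $X\mapsto X(\id;e_Q,e_Q)$ is a homomorphism $\calS^1\to\calS(kC_G(Q)e_Q)$, again by \eqref{eq:tensor}.

Choose a $p$-modular system $(K,\calO,k)$ which is large enough for $G$. A splendid Rickard complex over $k$ lifts to one over $\calO$, uniquely up to homotopy, by \cite[Theorem 5.2]{Ri96}; the proof there applies to arbitrary blocks. Over $K$, the lift of $X(\id;e_Q,e_Q)$ sends the simple modules of its block bijectively to shifts of simple modules. Let $h_X(Q)\in\Q$ be the average of these shifts.

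The map $X \mapsto h_X$ is a homomorphism $\calS^1\to\Q\otimes CF(\calF)$. Its values have bounded denominators, and it sends $E_f$ to $f$. Compose it with a linear retraction onto $\Q\otimes CF_b(\calF)$. The result is a homomorphism $\rho$ whose image is a lattice containing $CF_b(\calF)$ with finite index.

The subgroup $\rho\inv(CF_b(\calF))$ has finite index in $\calS(B)$. It contains $CF_b(\calF)$ as a normal subgroup, by Theorem \ref{thm:main}, and $\rho$ retracts it onto that subgroup. It is therefore the direct product of $CF_b(\calF)$ and $\Gamma = \ker\rho$. Theorem \ref{thm:main} gives the embedding of $\Gamma$.
\end{proof}

\subsection{Galois descent}

The last application uses that $CF_b(\calF)$ is torsion-free.

\begin{theorem}\label{thm:descent}
Let $k = \overline{\F}_p$, let $A$ and $B$ be principal blocks, and let $X \in \calK(A,B)$ be a splendid Rickard complex. Then $X \simeq k\otimes_{\F_q}X_0$ for a splendid Rickard complex $X_0$ over $\F_q$ if and only if $X$ is isomorphic in $\calD$ to a complex defined over $\F_q$.
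\end{theorem}
\begin{proof}
One direction is clear. For the other, let $\sigma$ be the automorphism $\lambda\mapsto\lambda^q$ of $k$. We have ${}^\sigma X \cong X$ in $\calD$. By Corollary \ref{cor:torsor}, ${}^\sigma X \simeq E_f\otimes_A X$ for some $f \in CF_b(\calF)_0$, where $\calF$ is the fusion system of $A$.

By Brauer's third main theorem, the $A$-Brauer pairs involve only principal block idempotents, and these are fixed by $\sigma$. So ${}^\sigma E_f$ is pure with h-marks $f$, and ${}^\sigma E_f \simeq E_f$. It follows that ${}^{\sigma^n}X \simeq E_{nf}\otimes_A X$ for all $n \geq 1$. Since $X$ is defined over some finite field, $nf = 0$ for some $n \geq 1$. Hence $f = 0$ and ${}^\sigma X\simeq X$.

Remove all contractible summands from $X$. Then ${}^\sigma X$ and $X$ are isomorphic as complexes. The automorphism group of $X$ is the unit group of a finite-dimensional algebra, so it is connected. Lang's theorem now gives a complex $X_0$ over $\F_q$ with $X \cong k\otimes_{\F_q}X_0$. By the Noether-Deuring theorem, $X_0$ has splendid terms and is a Rickard complex.
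\end{proof}

\end{document}
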